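\documentclass[10pt,twocolumn,aps,pra,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}
\crefname{equation}{Eq.}{Eqs.}
\crefname{section}{Sec.}{Secs.}
\crefname{subsection}{Sec.}{Secs.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DC}{DC}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Tight bounds on temporal correlations with finite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical machine with $d$ internal states cannot count deterministically beyond $d$. The probability that it nevertheless emits its first tick at step $n>d$ defines a family of Leggett-Garg-type inequalities, whose classical bounds have been conjectured to lie below $1/e$. We prove this. We also determine the classical bound exactly for all $n\leq 2d$ and for all multiples of $d$, and up to a factor $1+O(d/n)$ otherwise. For an arbitrary sequence that cannot be generated deterministically with $d$ states, we prove a universal classical bound of $1/2$. It improves to $1/3$, below the conjectured $1/e$, except in a window of dimensions that is logarithmically narrow for typical sequences. Finally, we show that the quantum bound for a single tick is asymptotically $d/n$, uniformly in $n$.
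\end{abstract}

\maketitle

\section{Introduction}

Whether a sequence of measurements admits a classical explanation depends on how much each measurement may disturb the system. Leggett and Garg (LG) allowed no disturbance at all~\cite{LG}, whereas classical models with unlimited disturbance reproduce every temporal correlation~\cite{Hoffmann}. Between these extremes lie the models with a finite number $d$ of internal states~\cite{Zukowski,BFK}. In their review of macrorealism, Vitagliano and Budroni~\cite{VB} proposed the associated inequalities as a systematic way of tightening LG tests. To use such an inequality, one has to know its classical bound.

The simplest family discussed in Ref.~\cite{VB} involves no inputs and a single probability,
\begin{equation}\label{eq:family}
p(0\dots01)\leq \Omega^C_{d,n},
\end{equation}
where the {\it one-tick sequence} $0\dots01$ has length $n$. On the basis of numerical searches, Vieira and Budroni~\cite{Vieira} conjectured that $\Omega^C_{d,n}$ is attained by certain multicyclic models, and that the one-tick sequence is the easiest one for a machine with too little memory. This would give a bound of $1/e$ for every sequence that the machine cannot generate deterministically. To our knowledge, no dimension-independent bound smaller than $1$ has been proven, even for the one-tick sequence.

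In this paper, we prove the $1/e$ bound for the one-tick sequence, and we show that the multicyclic models are optimal whenever $n\leq 2d$ or $d$ divides $n$. We then derive universal bounds for arbitrary sequences and compute the asymptotic quantum value. The $1/e$ conjecture for arbitrary sequences is not settled completely, and we state precisely which cases remain.

We proceed as follows. \Cref{sec:setting} recalls the framework and earlier work, and lists our results. The classical bounds for the one-tick sequence are proven in \cref{sec:classical}, and those for general sequences in \cref{sec:general}. Quantum models are constructed in \cref{sec:quantum}, and open problems are collected in \cref{sec:outlook}.

\section{Temporal correlations with finite memory}\label{sec:setting}

\subsection{Classical and quantum machines}

A classical machine with $d$ states consists of an initial distribution $p_0$ and of nonnegative $d\times d$ matrices $T_q$, one for each output $q$, whose sum is row-stochastic. It generates $\bq=q_1\dots q_n$ with probability
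\begin{equation}
p(\bq)=p_0\,T_{q_1}\cdots T_{q_n}\mathbf{1},
\end{equation}
where $\mathbf{1}=(1,\dots,1)^{\mathsf T}$. A quantum machine consists of a state $\varrho$ and an instrument $\{\mathcal I_q\}_q$ in dimension $d$, and gives $p(\bq)=\tr[\mathcal I_{q_n}\circ\dots\circ\mathcal I_{q_1}(\varrho)]$. In both cases, the same operation is applied at every step.

The {\it deterministic complexity} $\DC(\bq)$ is the least number of states with which $p(\bq)=1$ is possible~\cite{Spee,Vieira}. It is at most $n$, with equality for the one-tick sequence. We write $\Omega^C_{d,n}$ and $\Omega^Q_{d,n}$ for the classical and quantum maxima of $p(0\dots01)$, and we always assume $n>d$.

\subsection{Known bounds}

Lower bounds on $\Omega^C_{d,n}$ come from the multicyclic models of Refs.~\cite{BVW,Vieira}. Matching upper bounds have been obtained numerically for small $d$ and $n$~\cite{BVW,Weilenmann}. A related conjecture, on the variance of the tick time, was recently proven by Olamaei {\it et al.}~\cite{Olamaei}. On the quantum side, Ref.~\cite{Vieira} gave a model whose probability approaches $1$ for $n=d+1\to\infty$, and Ref.~\cite{Environment} computed numerical upper bounds in small instances.

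The closest analytical result comes from probability theory, where the tick time appears as the hitting time of a Markov chain. The argument of Norris, Peres, and Zhai~\cite{NPZ} gives $\Omega^C_{d,n}\leq d/n$, which they show to be optimal up to a constant factor. Notice that this bound tends to $1$ for $n=d+1\to\infty$. Their sharper estimates, based on loop erasure, require a reversible chain.

\subsection{Summary of the results}

For integers $k\geq1$ and real $y>1$, let
\begin{equation}
c_k:=\left(\frac{k}{k+1}\right)^{k+1},\qquad
g(y):=\frac1y\left(1-\frac1y\right)^{y-1}.
\end{equation}
The sequence $c_k$ increases from $c_1=g(2)=1/4$ to $1/e$, and the function $y\,g(y)$ decreases from $1$ to $1/e$. We call a block of consecutive symbols a {\it repetition} if it has a period of at most half its length. We denote by $R(\bq)$ the length of the longest repetition in $\bq$, with $R(\bq)=0$ if there is none. We prove the following statements.

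\begin{itemize}
\item[(A)] {\it Short one-tick sequences}: For $d<n\leq 2d$,
\begin{equation}\label{eq:A}
\Omega^C_{d,n}=c_k,\qquad k=\left\lfloor \frac{d}{n-d}\right\rfloor .
\end{equation}
\item[(B)] {\it Long one-tick sequences}: For $n\geq 2d$,
\begin{equation}\label{eq:B}
g\big(\lceil n/d\rceil\big)\leq \Omega^C_{d,n}\leq g(n/d).
\end{equation}
\item[(C)] {\it Arbitrary sequences}: Let $\bq$ be a sequence over a finite alphabet with $D:=\DC(\bq)>d$. Every classical machine with $d$ states satisfies
\begin{align}
p(\bq)&\leq \frac{1}{\lceil D/d\rceil}\leq\frac12, \label{eq:C1}\\
p(\bq)&\leq \frac13\quad\text{if } D-d>R(\bq). \label{eq:C2}
\end{align}
\item[(D)] {\it Quantum machines}: In dimension $d$ one has $p(\bq)\leq d/\DC(\bq)$ for every $\bq$. Moreover, uniformly in $n>d$,
\begin{equation}\label{eq:D}
\frac dn\left[1-O\big(d^{-1/3}\log d\big)\right]\leq\Omega^Q_{d,n}\leq\frac dn .
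\end{equation}
\end{itemize}

Together, (A) and (B) give
\begin{equation}\label{eq:onee}
\max_{n>d}\ \Omega^C_{d,n}=\left(\frac{d}{d+1}\right)^{d+1}<\frac1e .
\end{equation}
The two sides of \cref{eq:B} coincide when $d$ divides $n$, and both equal $[1+O(d/n)]\,d/(en)$. This identifies the optimal constant in the general hitting-time bound of Ref.~\cite{NPZ} for $n\gg d$.

\section{Classical bounds for the one-tick sequence}\label{sec:classical}

Let $\tau$ be the step at which the first $1$ is emitted, so that $p(0\dots01)=\Pr(\tau=n)$, and write $T:=T_0$. Two simplifications are possible in the proofs of the upper bounds. By linearity, the machine starts in a fixed state $s_0$. By continuity, $T$ has spectral radius smaller than $1$, since we may replace $T$ by $(1-\epsilon)T$, assign the missing probability to the output $1$, and let $\epsilon\to0$ at the end.

\subsection{Multicyclic models}

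We first recall the models of Refs.~\cite{BVW,Vieira} that give the lower bounds.

For $n\leq2d$, arrange the states on a line. The machine starts in the first state and moves forward by one state per step, and only the move that leaves the last state emits $1$. Now select $k=\lfloor d/(n-d)\rfloor$ disjoint blocks of $n-d$ consecutive states. At the end of each block, let the machine return to the beginning of that block with probability $1/(k+1)$. The tick occurs at step $n$ if and only if there is exactly one return. This has probability $\frac{k}{k+1}\big(\frac{k}{k+1}\big)^k=c_k$.

For $n\geq 2d$, let $m=\lceil n/d\rceil$ and arrange the states on a single cycle, in which one state emits $1$ with probability $1/m$. Choose the initial state so that the first opportunity to tick is at step $n-(m-1)d$. The $m$th opportunity is then at step $n$, and $\Pr(\tau=n)=g(m)$. This model also appears in Ref.~\cite{NPZ}, where it is attributed to Kozma and Zeitouni.

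\subsection{Returns to a single state}

The upper bound in \cref{eq:B} follows by looking at one state that is visited often. Suppose $p:=\Pr(\tau=n)>0$, and let $N_s$ be the number of visits to the state $s$ at the times $0,\dots,\tau-1$. Since $\sum_sN_s=\tau$, there is a state $s$ for which the probabilities $P_j:=\Pr(\tau=n,\,N_s=j+1)$ satisfy
\begin{equation}\label{eq:often}
\sum_{j\geq0}(j+1)P_j\geq \frac{np}{d}.
\end{equation}
Let $r$ be the probability of returning from $s$ to $s$ without a tick. We have $0<r<1$, where $r>0$ follows from \cref{eq:often} and $n>d$.

Conditioned on $N_s\geq1$, the strong Markov property gives
\begin{equation}
\tau=\tau'+\xi_1+\dots+\xi_J .
\end{equation}
Here $J=N_s-1$ has distribution $(1-r)r^j$, the $\xi_i\geq1$ are the durations of the excursions from $s$, and $\tau'$ is the time spent before the first visit and after the last one. These variables can be taken independent. For fixed $\tau',\xi_1,\xi_2,\dots$, at most one value of $J$ gives $\tau=n$. Therefore
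\begin{equation}\label{eq:antichain}
\sum_{j\geq 0} \frac{P_j}{(1-r)r^j}\leq1 .
\end{equation}

Let $P:=\sum_jP_j\leq p$ and $y:=\sum_j(j+1)P_j/P$, so that $y\geq n/d$ by \cref{eq:often}. Applying Jensen's inequality to $j\mapsto r^{-j}$ in \cref{eq:antichain}, we find $P\leq(1-r)r^{y-1}\leq g(y)$. Since $y\,g(y)$ is decreasing,
\begin{equation}
\frac{np}{d}\leq yP\leq y\,g(y)\leq\frac nd\,g(n/d).
\end{equation}
This proves (B).

\subsection{Loop decomposition of the tick time}\label{sec:loops}

Close to $n=d+1$, no single state needs to be visited much more than once on average, and all loops must be treated together. We use the standard expansion of a walk into a self-avoiding path and cycles~\cite{Viennot,Helmuth}, which is closely related to Poisson ensembles of loops~\cite{ChangLeJan}. We derive what we need.

Let $\cC$ be the set of directed simple cycles on the $d$ states, including self-loops. A cycle $C$ has a length $|C|$ and a weight $w_C$, the product of the entries of $T$ along it. Two cycles are {\it disjoint} if they share no state. For $\cB\subseteq\cC$, define
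\begin{equation}
Z_{\cB}:=\sum_{\mathcal D}\ \prod_{C\in\mathcal D}(-z_C),
\end{equation}
where $\mathcal D$ runs over the families of pairwise disjoint cycles in $\cB$, including the empty one. We write $Z_\cB(x)$ after substituting $z_C=w_Cx^{|C|}$. The Leibniz formula gives $Z_\cC(x)=\det(\openone-xT)$.

If $C\in\cB$, and $\cB_C$ denotes the set of cycles in $\cB$ disjoint from $C$, then
\begin{equation}\label{eq:rec}
Z_\cB=Z_{\cB\setminus C}-z_CZ_{\cB_C},
\end{equation}
and hence
\begin{equation}\label{eq:logrec}
\log\frac{Z_{\cB\setminus C}}{Z_\cB}=\sum_{j\geq1}\frac1j\left(z_C\frac{Z_{\cB_C}}{Z_{\cB\setminus C}}\right)^j .
\end{equation}
This implies the following well-known property~\cite{ScottSokal}:
\begin{itemize}
\item[(P)] For $\cB'\subseteq\cB$, the power series $\log(Z_{\cB'}/Z_\cB)$ in the variables $z_C$ has nonnegative coefficients.
\end{itemize}
Indeed, by induction on $|\cB|$, the ratio on the right-hand side of \cref{eq:logrec} is the exponential of such a series, and one removes the cycles of $\cB\setminus\cB'$ one at a time.

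By (P), all these series are dominated, coefficient by coefficient, by
\begin{equation}
-\log Z_\cC(x)=\sum_{j\geq1}\tr(T^j)\,\frac{x^j}{j}.
\end{equation}
They thus converge at $x=1$. In particular, $Z_\cB(1)>0$ for all $\cB$.

The generating function of the tick time is $\mathbb E[x^\tau]=x\sum_s[(\openone-xT)^{-1}]_{s_0s}[T_1\mathbf 1]_s$. Expanding the cofactors in Cramer's rule, we obtain
\begin{equation}\label{eq:paths}
\mathbb E[x^\tau]=\sum_\gamma w_\gamma\, x^{|\gamma|}\,\frac{Z_{\cC_\gamma}(x)}{Z_\cC(x)} .
\end{equation}
The sum runs over the self-avoiding paths $\gamma$ that start at $s_0$. Here $|\gamma|\leq d$ is the number of states on $\gamma$, the weight $w_\gamma$ includes the final probability of ticking, and $\cC_\gamma$ is the set of cycles that avoid $\gamma$. For a given $\gamma$, write
\begin{equation}\label{eq:nu}
\log\frac{Z_{\cC_\gamma}(x)}{Z_\cC(x)}=\sum_{j\geq1}\nu_jx^j,\qquad \Lambda:=\sum_{j\geq 1}\nu_j .
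\end{equation}
Since $Z_{\cC_\gamma}(x)$ is the principal minor of $\openone-xT$ on the states outside $\gamma$, we have
\begin{equation}\label{eq:G}
j\,\nu_j=\sum_sG_s(j),
\end{equation}
where $G_s(j)$ is the total weight of the closed walks of length $j$ that start at $s$ and meet $\gamma$.

Now $\exp[\sum_j\nu_j(x^j-1)]$ is the generating function of a {\it compound Poisson} variable $X_\gamma$. This is the sum of a Poisson number, with mean $\Lambda$, of independent jumps, each equal to $j$ with probability $\nu_j/\Lambda$. \Cref{eq:paths} then says that
\begin{equation}\label{eq:mixture}
\Pr(\tau=n)=\sum_\gamma\omega_\gamma\Pr(X_\gamma=n-|\gamma|),
\end{equation}
with weights $\omega_\gamma\geq 0$ that sum to $1$, as one sees by setting $x=1$.

The jumps are positive, so their partial sums take any given value at most once. Consequently, every compound Poisson variable $X$ satisfies
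\begin{equation}\label{eq:CP}
\Pr(X=\Delta)\leq\max_{N\geq1}\frac{e^{-\Lambda}\Lambda^N}{N!}\leq\frac1e\qquad(\Delta\geq1).
\end{equation}
Since $n-|\gamma|\geq1$, \cref{eq:mixture,eq:CP} already prove $\Omega^C_{d,n}\leq1/e$.

\subsection{The exact bound for short sequences}

We now prove the upper bound in \cref{eq:A}. Fix $\gamma$, and let $X:=X_\gamma$ and $\Delta:=n-|\gamma|\geq n-d$. By \cref{eq:mixture}, it suffices to show that $\Pr(X=\Delta)\leq c_k$.

Let $\cS$ and $\cA$ be the sets of cycles that meet $\gamma$ and have length smaller than $\Delta$ and equal to $\Delta$, respectively. We split the series in \cref{eq:nu} as $L_1+L_2$, with
\begin{equation}
L_1:=\log\frac{Z_{\cC_\gamma}}{Z_{\cC_\gamma\cup\cS}},\qquad
L_2:=\log\frac{Z_{\cC_\gamma\cup\cS}}{Z_{\cC}},
\end{equation}
and define
\begin{equation}
M:=L_1(1),\quad \mu:=\sum_{j<\Delta}\nu_j,\quad\lambda:=\sum_{C\in\cA}w_C .
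\end{equation}
Both $L_1$ and $L_2$ have nonnegative coefficients. Every monomial of $L_2$ contains a cycle that meets $\gamma$ and has length at least $\Delta$. Thus $L_2(x)=\lambda x^\Delta+O(x^{\Delta+1})$. Denoting by $\lambda'$ the coefficient of $x^\Delta$ in $L_1$, we get
\begin{equation}\label{eq:split}
\nu_\Delta=\lambda+\lambda',\qquad \mu+\lambda'\leq M .
\end{equation}

\subsubsection{Cycles of length $\Delta$}

Keeping only the monomials of $L_2$ made of cycles in $\cA$ gives $L_2(1)\geq-\log Z_\cA(1)$. At most $k$ cycles of $\cA$ are pairwise disjoint, because $d/\Delta\leq d/(n-d)$. We claim that $\lambda<k$ and $Z_\cA(1)\leq(1-\lambda/k)^k$, so that
\begin{equation}\label{eq:turan}
e^{-\Lambda}\leq e^{-M}\left(1-\frac\lambda k\right)^k .
\end{equation}

The proof uses the weight shifting of Motzkin and Straus~\cite{MS}. Set $x=1$, and regard the $Z_\cB$ with $\cB\subseteq\cA$ as functions of the weights $w_C$. Initially they are all positive. As long as this remains true, \cref{eq:rec} gives $Z_\cB\geq Z_\cA$ for all $\cB\subseteq\cA$.

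Suppose that two intersecting cycles both have positive weight. No monomial of $Z_\cA$ contains both, so $Z_\cA$ is an affine function of the weight transferred from one to the other. Transfer weight in a direction in which $Z_\cA$ does not decrease, until one of the two weights vanishes. By continuity no $Z_\cB$ can reach zero on the way, since each stays above the initial value of $Z_\cA$.

After finitely many such steps, the total weight $\lambda$ sits on at most $k$ disjoint cycles. Each has weight below $1$, because $Z_{\{C\}}=1-w_C>0$. At that point $Z_\cA=\prod_C(1-w_C)\leq(1-\lambda/k)^k$, which proves the claim.

\subsubsection{Shorter cycles}

Next, we show that
\begin{equation}\label{eq:half}
\lambda'\leq M/2 .
\end{equation}
Adding the cycles of $\cS$ one at a time, $L_1$ becomes a sum of expressions of the form \eqref{eq:logrec}. Each nonzero one can be written as $\sum_j[r\phi(x)]^j/j$, with $\phi(1)=1$ and $r<1$. By (P), $\phi$ is the generating function of $|C|$ plus a compound Poisson variable.

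Let $b_j$ be the coefficient of $x^\Delta$ in $\phi^j$. Then $\sum_jb_j\leq1$, again because a strictly increasing walk visits $\Delta$ at most once. Moreover, $b_1\leq1/e$ by \cref{eq:CP}, since $|C|<\Delta$. It follows that
\begin{equation}
\sum_j\frac{r^jb_j}{j}\leq\frac re+\left(1-\frac1e\right)\frac{r^2}{2}\leq\frac12\left(r+\frac{r^2}{2}\right)\leq\frac12\sum_j\frac{r^j}{j}.
\end{equation}
Summing over the cycles of $\cS$ gives \cref{eq:half}.

\subsubsection{Combining the estimates}

The value $\Delta$ is reached either by one jump or by $N\geq2$ shorter ones. Hence
\begin{equation}\label{eq:W}
\Pr(X=\Delta)=e^{-\Lambda}(\nu_\Delta+W),\quad W:=\sum_{N\geq2}\pi_N\frac{\mu^N}{N!},
\end{equation}
where $\pi_N$ is the probability that $N$ independent jumps, with distribution $(\nu_j/\mu)_{j<\Delta}$, sum to $\Delta$. For $\mu=0$ we set $W=0$. As before, $\sum_N\pi_N\leq1$, so $W\leq\mu^2/2$ whenever $\mu\leq3$. We distinguish three cases.

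{\it (i) $\mu\leq1$.} Let $a:=\lambda'+W\leq\lambda'+\mu^2/2$. If $\mu\leq M/2$, \cref{eq:half} gives $a\leq M/2+M^2/8$. If $\mu>M/2$, the same bound follows from $\lambda'\leq M-\mu$, since $\mu-\mu^2/2$ is increasing on $[0,1]$. Thus $1+a\leq e^{M/2}$, and \cref{eq:turan} yields
\begin{equation}\label{eq:case1}
\Pr(X=\Delta)\leq\frac{(1-\lambda/k)^k(\lambda+a)}{(1+a)^2}.
\end{equation}
For $a\geq1$, the numerator is at most $e^{-\lambda}(\lambda+a)\leq a$, so the ratio is at most $1/4\leq c_k$. For $a\leq1$, the inequality of arithmetic and geometric means bounds the numerator by
\begin{equation}
\left(\frac{k+a}{k+1}\right)^{k+1}=c_k\left(1+\frac ak\right)^{k+1}\leq c_k(1+a)^2 .
\end{equation}
The last step follows by comparing logarithmic derivatives, since $(k+1)/(k+a)\leq2/(1+a)$ on $[0,1]$.

In the remaining cases we use $\Lambda\geq\mu+\nu_\Delta$, that is,
\begin{equation}\label{eq:crude}
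\Pr(X=\Delta)\leq e^{-\mu-\nu_\Delta}(\nu_\Delta+W).
\end{equation}

{\it (ii) $\mu>1$ and $W\leq1$.} Here $\mu-W\geq\sqrt2-1$, as follows from $W\leq\mu^2/2$ for $\mu\leq\sqrt2$ and from $W\leq1$ otherwise. Using $\nu_\Delta+W\leq e^{\nu_\Delta+W-1}$, we obtain $\Pr(X=\Delta)\leq e^{-\sqrt2}<1/4$.

{\it (iii) $W>1$.} The right-hand side of \cref{eq:crude} is now decreasing in $\nu_\Delta$, so it is at most $e^{-\mu}W$. The Poisson probability $e^{-\mu}\mu^N/N!$ is at most $2e^{-2}$ for $N=2$, and at most $\frac92e^{-3}$ for $N\geq3$. Therefore
\begin{equation}\label{eq:case3}
\Pr(X=\Delta)\leq2e^{-2}\pi_2+\tfrac92e^{-3}(1-\pi_2).
\end{equation}
This is at most $2e^{-2}<8/27=c_2$, which settles $k\geq2$.

For $k=1$ we need the bound $1/4$, and we know that $\Delta>d/2$. If $\mu>3$, the Poisson probability for $N=2$ is smaller than that for $N=3$, so $\Pr(X=\Delta)\leq\frac92e^{-3}<1/4$. Let then $\mu\leq3$, and put $\sigma:=\nu_{\Delta/2}/\mu$, with $\sigma=0$ for odd $\Delta$. Two jumps that sum to $\Delta$ are either both equal to $\Delta/2$ or lie on opposite sides of it, whence
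\begin{equation}
\pi_2\leq\sigma^2+(1-\sigma)^2/2 .
\end{equation}
If $\sigma^2\leq1/2$, then $\pi_2<0.55$, and \cref{eq:case3} is smaller than $0.2497$.

If $\sigma^2>1/2$, we use $G_s(\Delta)\geq G_s(\Delta/2)^2$, as in the trace inequalities of Ref.~\cite{LL}. \Cref{eq:G} and the Cauchy-Schwarz inequality give
\begin{equation}
\nu_\Delta\geq\frac{\Delta}{4d}\,\nu_{\Delta/2}^2\geq\frac{\mu^2}{16}.
\end{equation}
Inserting this and $W\leq\mu^2/2$ into \cref{eq:crude}, we find
\begin{equation}
\begin{split}
\Pr(X=\Delta)&\leq\tfrac{9}{16}\mu^2e^{-\mu-\mu^2/16}\\
&\leq9(3-2\sqrt2)\,e^{1-2\sqrt2}<0.249,
\end{split}
\end{equation}
where the maximum is attained at $\mu=4(\sqrt2-1)$. This completes the proof of (A).

\section{Bounds for more general sequences}\label{sec:general}

If the last symbol of $\bq$ does not occur earlier, then relabeling it as $1$ and all other symbols as $0$ gives $p(\bq)\leq\Omega^C_{d,n}$, so \cref{eq:onee} applies. For general sequences we argue differently. We combine the counting of inequivalent futures of Ref.~\cite{Spee} with a comparison of all intermediate times, in the spirit of Lemma 2.1 of Ref.~\cite{NPZ}.

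\subsection{Inequivalent futures}

Let $D=\DC(\bq)$, and let $u_t:=q_{t+1}\dots q_n$ be the future at time $t$. For $t<t'<D$, the word $u_{t'}$ is not a prefix of $u_t$. Otherwise, a deterministic machine that runs through the states $0,\dots,t'-1$ and then returns to $t$ would generate $\bq$ with $t'<D$ states. The $D$ events ``the output starts with $u_t$'', for $0\leq t<D$, are therefore mutually exclusive.

For a classical machine, let $f_t(s)$ be the probability of generating $u_t$ from the state $s$, and let $F_t:=\max_sf_t(s)$, with $F_n=1$. Exclusivity and the Markov property give
\begin{equation}\label{eq:F}
\sum_{t<D}f_t(s)\leq1,\qquad p(\bq)\leq F_0\leq F_1\leq\dots\leq F_n .
\end{equation}
Assign to each $t<D$ a state $s_t$ with $f_t(s_t)=F_t$. Some state is assigned to at least $\lceil D/d\rceil$ times, and each of them contributes at least $p(\bq)$ to the sum in \cref{eq:F}. This proves \cref{eq:C1}. In particular, a classical machine that generates a sequence with probability greater than $1/2$ has enough states to generate it with certainty.

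For a quantum machine, let $E_t$ be the effect operator of the event that the output starts with $u_t$. Exclusivity gives $\sum_{t<D}E_t\leq\openone$. Moreover, $p(\bq)=\tr[\varrho_tE_t]\leq\tr E_t$, where $\varrho_t$ is the subnormalized state after the outputs $q_1\dots q_t$. Summing over $t<D$, we obtain $D\,p(\bq)\leq d$, which is the upper bound in (D).

\subsection{The role of repetitions}

To prove \cref{eq:C2}, suppose that a classical machine with $d<D$ states has $p(\bq)>1/3$. By \cref{eq:F}, no state is assigned to three times. Hence there are at least $D-d$ disjoint pairs $t<t'$ with $s_t=s_{t'}$. Each pair satisfies $F_t+F_{t'}\leq1$, and thus $F_t\leq1/2$.

Take the pair with the smallest $t$. Let $\ell$ be the length of the longest common prefix of $u_t$ and $u_{t'}$, and set $h:=t+\ell$. Starting from $s_t$, the machine generates $u_{t'}$ with probability $F_{t'}$. It therefore generates $q_{t+1}\dots q_{h+1}$ with probability at most $1-F_{t'}$, so that
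\begin{equation}\label{eq:jump}
F_t\leq(1-F_{t'})\,F_{h+1}.
\end{equation}

This has two consequences. First, $h\geq t'$, for otherwise $F_t\leq(1-F_{t'})F_{t'}\leq1/4$. With $\delta:=t'-t$, the block $q_{t+1}\dots q_{h+\delta}$ then has period $\delta$ and length $\ell+\delta\geq2\delta$. It is a repetition, so $\ell+1\leq R(\bq)$.

Second, \cref{eq:jump} gives $F_{h+1}>\frac{1/3}{2/3}=1/2$. The earlier time of every pair must then lie in $\{t,\dots,h\}$, which has $\ell+1$ elements. We conclude that $D-d\leq R(\bq)$, which proves \cref{eq:C2}.

By \cref{eq:C1,eq:C2}, the conjectured bound $p(\bq)<1/e$ holds for every $d<D$, except possibly when
\begin{equation}\label{eq:window}
1\leq D-d\leq\min\{d,\,R(\bq)\}.
\end{equation}
For a uniformly random binary sequence, a given block of length $\ell$ is a repetition with probability at most $2^{1-\ell/2}$. A union bound then gives $R(\bq)<3\log_2n$, except with probability at most $7/\sqrt n$. For typical sequences, only logarithmically many dimensions are left undecided.

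\section{Quantum violations}\label{sec:quantum}

It remains to prove the lower bound in \cref{eq:D}. We use the standard realization of a contraction as a restricted shift~\cite{NagyFoias}.

Take $d$ distinct complex numbers $\zeta_j$ with $|\zeta_j|<1$, and let $\mathcal H\subset\ell^2(\mathbb N_0)$ be the $d$-dimensional span of the sequences $(\zeta_j^t)_{t\geq0}$. On $\mathcal H$, define the Kraus operators
\begin{equation}
(K_0\psi)_t:=\psi_{t+1},\qquad K_1\psi:=\psi_0\,\varphi,
\end{equation}
where $\varphi\in\mathcal H$ is a fixed unit vector. They form an instrument, because $\|K_0\psi\|^2+\|K_1\psi\|^2=\|\psi\|^2$. For the initial state $\psi/\|\psi\|$, the one-tick probability is $p=|\psi_{n-1}|^2/\|\psi\|^2$.

We choose $\psi_t=\eta^{t/2}v(t)$, where $0<\eta<1$, and $v$ has period $m$, contains at most $d$ Fourier modes, and satisfies $v(n-1)=1$. Then
\begin{equation}\label{eq:pq}
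\frac1p=\frac{1}{1-\eta^m}\sum_{t=0}^{m-1}\eta^{\,t-n+1}|v(t)|^2 .
\end{equation}

\subsection{One step beyond the memory}

For $n=d+1$, take $m=n$ and $v(t)=-\eta^{-t}/\sum_{i=0}^{n-2}\eta^{-i}$ for $0\leq t\leq n-2$. This $v$ has zero mean, so it contains at most $d$ modes. The sum in \cref{eq:pq} equals $1+1/(\eta+\dots+\eta^{n-1})$, which gives $p=\eta-\eta^n$. With $\eta=n^{-1/d}$, we obtain
\begin{equation}\label{eq:explicit}
\Omega^Q_{d,d+1}\geq\frac{d}{d+1}\,(d+1)^{-1/d}.
\end{equation}
We do not claim that this model is optimal. It already exceeds $1/e$ for a qubit, and it exceeds $1/2$ for $d=4$.

\subsection{Arbitrary lengths}

For any $n>d\geq2$, let
\begin{equation}
\varepsilon:=d^{-1/3},\quad b:=\lceil\varepsilon n\rceil,\quad m:=n+b,\quad\eta^m:=\varepsilon .
\end{equation}
Since $\varepsilon n>1$, we have $\varepsilon n\leq b\leq2\varepsilon n$. Writing $u:=t-n+1$, we take
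\begin{equation}
v(t)=\frac1d\sum_{j=0}^{d-1}e^{2\pi i\,ju/m}.
\end{equation}
By Parseval's identity, $|v|^2$ sums to $m/d$ over one period. Moreover, $|v(t)|\leq m/[2d\operatorname{dist}(u,m\mathbb Z)]$.

In \cref{eq:pq}, $u$ ranges from $1-n$ to $b$. The terms with $u\geq-b$ have $\eta^u\leq\varepsilon^{-2\varepsilon}$, so they contribute at most $\varepsilon^{-2\varepsilon}m/d$. The other terms have $\eta^u\leq1/\varepsilon$ and $\operatorname{dist}(u,m\mathbb Z)>b$, with each distance occurring at most twice. They contribute at most
\begin{equation}
\frac2\varepsilon\sum_{j>b}\frac{m^2}{4d^2j^2}\leq\frac md\,\frac{m}{2db\varepsilon}\leq\frac md\,\varepsilon,
\end{equation}
where we used $m/b\leq2/\varepsilon$ and $d\varepsilon^3=1$. Since $m\leq(1+2\varepsilon)n$, we arrive at
\begin{equation}
\Omega^Q_{d,n}\geq\frac dn\;\frac{1-\varepsilon}{(1+2\varepsilon)(\varepsilon^{-2\varepsilon}+\varepsilon)},
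\end{equation}
which proves \cref{eq:D}.

Comparing with (A) and (B), we can read off the maximal violation of \cref{eq:family} for large $d$. The ratio $\Omega^Q_{d,n}/\Omega^C_{d,n}$ tends to $e$ for $n=d+1$, to $2$ for $n=2d$, and to $e$ again when $n/d\to\infty$.

\section{Outlook and open problems}\label{sec:outlook}

The inequalities \eqref{eq:family} now have analytical classical bounds in every dimension, and they are violated by quantum machines whose performance is asymptotically optimal. For instance, the observation of a first tick at step $n$ with probability above $1/e$ excludes all time-independent classical models with fewer than $n$ states. The threshold does not depend on $n$, which is convenient for the LG tests proposed in Ref.~\cite{VB}.

Two parts of the conjecture of Ref.~\cite{Vieira} remain open. The first concerns the one-tick sequence when $n>2d$ is not a multiple of $d$, where the two sides of \cref{eq:B} differ. The argument of \cref{sec:classical} bounds the mean number of visits to one state, and does not use that the number of visits is an integer.

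The second concerns general sequences. In the window \eqref{eq:window} we have proven the bound $1/2$, not $1/e$. Neither have we shown that the one-tick sequence is the easiest one for each given $d$ and $\DC$. The argument of \cref{sec:loops} relies on the fact that every additional loop delays the tick. For a general sequence, instead, inserting several loops into a successful trajectory can produce another successful one. \Cref{eq:jump} shows that a counterexample to the $1/e$ bound would have to exploit the repetitions in the sequence, which suggests where to look for either a proof or a counterexample.

Finally, the exact quantum value at finite $d$ is unknown, and it would be interesting to extend the loop decomposition to machines with inputs.

\begin{thebibliography}{99}

\bibitem{LG} A. J. Leggett and A. Garg, Quantum mechanics versus macroscopic realism: Is the flux there when nobody looks?, Phys. Rev. Lett. {\bf 54}, 857 (1985).

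\bibitem{Hoffmann} J. Hoffmann, C. Spee, O. G\"uhne, and C. Budroni, Structure of temporal correlations of a qubit, New J. Phys. {\bf 20}, 102001 (2018).

\bibitem{Zukowski} M. \.Zukowski, Temporal inequalities for sequential multi-time actions in quantum information processing, Front. Phys. {\bf 9}, 629 (2014).

\bibitem{BFK} C. Budroni, G. Fagundes, and M. Kleinmann, Memory cost of temporal correlations, New J. Phys. {\bf 21}, 093018 (2019).

\bibitem{VB} G. Vitagliano and C. Budroni, Leggett-Garg macrorealism and temporal correlations, Phys. Rev. A {\bf 107}, 040101 (2023), arXiv:2212.11616.

\bibitem{Vieira} L. B. Vieira and C. Budroni, Temporal correlations in the simplest measurement sequences, Quantum {\bf 6}, 623 (2022).

\bibitem{Spee} C. Spee, C. Budroni, and O. G\"uhne, Simulating extremal temporal correlations, New J. Phys. {\bf 22}, 103037 (2020).

\bibitem{BVW} C. Budroni, G. Vitagliano, and M. P. Woods, Ticking-clock performance enhanced by nonclassical temporal correlations, Phys. Rev. Research {\bf 3}, 033051 (2021).

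\bibitem{Weilenmann} M. Weilenmann, C. Budroni, and M. Navascu\'es, Optimization of time-ordered processes in the finite and asymptotic regime, arXiv:2302.02918.

\bibitem{Olamaei} B. Olamaei, F. Meier, C. Budroni, P. Bakhshinezhad, and G. Vitagliano, Least variable quantum counting processes, arXiv:2608.26240.

\bibitem{Environment} L. B. Vieira, S. Milz, G. Vitagliano, and C. Budroni, Witnessing environment dimension through temporal correlations, Quantum {\bf 8}, 1224 (2024).

\bibitem{NPZ} J. Norris, Y. Peres, and A. Zhai, Surprise probabilities in Markov chains, Combin. Probab. Comput. {\bf 26}, 603 (2017).

\bibitem{Viennot} G. X. Viennot, Heaps of pieces, I: Basic definitions and combinatorial lemmas, in {\it Combinatoire \'enum\'erative}, Lecture Notes in Mathematics Vol. 1234 (Springer, 1986).

\bibitem{Helmuth} T. Helmuth and A. Shapira, Loop-erased random walk as a spin system observable, arXiv:2003.10928.

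\bibitem{ChangLeJan} Y. Chang and Y. Le Jan, Markov loops in discrete spaces, arXiv:1402.1064.

\bibitem{ScottSokal} A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, J. Stat. Phys. {\bf 118}, 1151 (2005).

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, Canad. J. Math. {\bf 17}, 533 (1965).

\bibitem{LL} R. Loewy and D. London, A note on an inverse problem for nonnegative matrices, Linear Multilinear Algebra {\bf 6}, 83 (1978).

\bibitem{NagyFoias} B. Sz.-Nagy and C. Foia\c{s}, {\it Harmonic Analysis of Operators on Hilbert Space} (North-Holland, 1970).

\end{thebibliography}

\end{document}
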